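\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\del}{\partial}
\newcommand{\db}{\bar\partial}

\begin{document}

\title[Generalized pseudo-K\"ahler surfaces]{The classification of compact complex surfaces with a generalized pseudo-K\"ahler structure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all compact complex surfaces which carry a non-trivial, possibly twisted, generalized K\"ahler structure of signature $(2,2)$.
\end{abstract}

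\maketitle

\section{Introduction}

Let $S=(M,J)$ be a compact connected complex surface. A \emph{pseudo-bi-Hermitian} structure on $S$ is a triple $(g,J_+,J_-)$, where $g$ is a metric of signature $(2,2)$ and $J_+=J$ and $J_-$ are integrable $g$-orthogonal complex structures. It is \emph{non-trivial} if $J_+(x)\neq\pm J_-(x)$ for some $x\in M$. We call it \emph{even} when $J_+$ and $J_-$ induce the same orientation, and \emph{odd} otherwise. The fundamental forms $F_\pm=g(J_\pm\cdot,\cdot)$ determine two Lee forms $\theta_\pm$ through $dF_\pm=\theta_\pm\wedge F_\pm$. The structure is \emph{generalized pseudo-K\"ahler} if
\begin{equation}\label{GK}
d^c_+F_+=-d^c_-F_-=H,\qquad dH=0,
\end{equation}
where $d^c_\pm=i(\db_\pm-\del_\pm)$. We allow the \emph{twisted} case, in which the de Rham class $[H]$ is non-zero.

For positive definite $g$, the equations \eqref{GK} define Gualtieri's generalized K\"ahler structures \cite{Gu-GK}, whose existence on surfaces has been studied at length. When $b_1(M)$ is even, a non-trivial even structure exists precisely when the anti-canonical bundle $\K^*_S$ has a non-zero holomorphic section \cite{AGG,Hi,Goto}. When $b_1(M)$ is odd, there are twisted even structures on Hopf surfaces and on further surfaces of class VII, see \cite{FP}. Odd structures exist precisely when the holomorphic tangent bundle splits \cite{AG}.

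\vspace{0.2cm}
The indefinite theory was introduced by Davidov, Grantcharov, Mushkarov and Yotov \cite{DGMY}. They related it to generalized complex and holomorphic Poisson geometry, and took up the problem of finding the compact surfaces on which such structures exist. Assuming that $\theta_++\theta_-$ is closed, they obtained a list of candidates for the even case. Besides tori and primary Kodaira surfaces, where they gave generalized pseudo-K\"ahler examples, the list contains $K3$ surfaces, rational and ruled surfaces, and surfaces of class VII. As far as we know, it has not been decided which of the candidates are generalized pseudo-K\"ahler. The purpose of this note is to answer this question completely, in both the even and the odd case.

\vspace{0.2cm}
By an \emph{indefinite K\"ahler form} we mean a closed real $(1,1)$-form which has signature $(1,1)$ at each point. In the even case the answer reads as follows.

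\begin{thm}\label{even}
For a compact complex surface $S$, the following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $S$ admits a non-trivial even generalized pseudo-K\"ahler structure.
\item[\rm(ii)] $S$ admits an indefinite K\"ahler form and $H^0(S,\K^*_S)\neq0$.
\item[\rm(iii)] $S$ is a complex torus, a primary Kodaira surface, or a geometrically ruled surface with $H^0(S,\K_S^*)\neq0$.
\end{enumerate}
Moreover, $H$ is exact for every even structure.
\end{thm}

Thus $K3$ surfaces, surfaces of class VII and blow-ups of geometrically ruled surfaces never occur, whereas every Hirzebruch surface does. On the surfaces in (iii), each indefinite K\"ahler form can be deformed in the direction of each anti-canonical section, see Proposition~\ref{deform}. The proof also determines which of the candidates of \cite{DGMY} with vanishing first Betti number are realized.

\begin{cor}\label{b1}
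A compact complex surface with $b_1=0$ admits a non-trivial even pseudo-bi-Hermitian structure with $d(\theta_++\theta_-)=0$ if and only if it is a Hirzebruch surface $\mathbb F_n$, $n\ge0$.
\end{cor}

In the odd case, only the Hopf surfaces distinguish the indefinite theory from the Riemannian one.

\begin{thm}\label{odd}
A compact complex surface $S$ admits an odd generalized pseudo-K\"ahler structure if and only if its holomorphic tangent bundle is a sum of two holomorphic line bundles and $S$ is not a Hopf surface. Equivalently, $S$ is either a K\"ahler surface with split tangent bundle or an Inoue surface of type $S_M$. In the first case $[H]=0$ for every odd structure, and in the second case $[H]\neq0$ for every odd structure.
\end{thm}

The obstruction in Theorem~\ref{even} comes from a closed $2$-form found in the Riemannian setting in \cite{AGG}. In signature $(2,2)$ this form has no poles and is symplectic for the orientation opposite to the complex one. We then use Seiberg--Witten theory in the manner of Petean's work on indefinite K\"ahler surfaces \cite{Pe} and Kotschick's work on reversed orientations \cite{Kot}. For existence we adapt the Poisson deformations of K\"ahler metrics due to Hitchin \cite{Hi}, Gualtieri \cite{Gu-branes} and Goto \cite{Goto}, solving the resulting equation by Hodge theory as in \cite{ABD}. Theorem~\ref{odd} rests on the classification of surfaces with split tangent bundle \cite{Be,AG}.

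\section{Preliminaries}

Let $(g,J_+,J_-)$ be a pseudo-bi-Hermitian structure. We identify vectors with $1$-forms by means of $g$. For skew-symmetric endomorphisms $A,B$ of $TM$ we put
$$\Phi_A=g(A\cdot,\cdot),\qquad \langle A,B\rangle=-\tfrac14{\rm tr}(AB).$$
We write $X\wedge Y$ for the endomorphism $Z\mapsto g(X,Z)Y-g(Y,Z)X$, so that $\langle X\wedge Y,A\rangle=\frac12g(AX,Y)$. Let
$$v=\tfrac12F_+\wedge F_+.$$
As $F_+$ is an indefinite $(1,1)$-form, the volume form $v$ is \emph{negative} with respect to the complex orientation of $S$.

The isomorphism $\mathfrak{so}(2,2)\cong\mathfrak{sl}(2,\mathbb R)\oplus\mathfrak{sl}(2,\mathbb R)$ splits the bundle of skew-symmetric endomorphisms into two commuting sub-bundles $\mathfrak g$ and $\mathfrak g'$, labelled so that $J_+\in\mathfrak g$. Each fibre of $\mathfrak g$ is a copy of the imaginary split quaternions. Thus $\langle\cdot,\cdot\rangle$ has signature $(1,2)$ on $\mathfrak g$, and
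\begin{equation}\label{clifford}
AB+BA=-2\langle A,B\rangle\,{\rm Id},\qquad \Phi_A\wedge\Phi_B=2\langle A,B\rangle\,v,\qquad A,B\in\mathfrak g.
\end{equation}
The orthogonal complex structures which induce the orientation of $J_+$ form the two-sheeted hyperboloid $\langle A,A\rangle=1$ in $\mathfrak g$, and the remaining ones lie in $\mathfrak g'$. For every $1$-form $\xi$ we have
\begin{equation}\label{wedge}
\xi\wedge\Phi_A=-\iota_{A\xi}\,v,\qquad A\in\mathfrak g.
\end{equation}
Indeed, on the hyperboloid this follows by contracting $v=\frac12\Phi_A\wedge\Phi_A$ with $A\xi$, and the hyperboloid spans $\mathfrak g$.

Let $\nabla$ be the Levi-Civita connection. In any signature, an integrable orthogonal complex structure $I$ satisfies
$$2g((\nabla_XI)Y,Z)=d\Phi_I(X,Y,Z)-d\Phi_I(X,IY,IZ).$$
Substituting $dF_\pm=\theta_\pm\wedge F_\pm$ gives
\begin{equation}\label{nabla}
\nabla_XJ_\pm=\tfrac12\,[J_\pm,X\wedge\theta_\pm].
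\end{equation}

\vspace{0.2cm}
Suppose now that the structure is even, so that $J_-\in\mathfrak g$. By \eqref{wedge},
$$d^c_\pm F_\pm=J_\pm\theta_\pm\wedge F_\pm=\iota_{\theta_\pm}v.$$
Hence the first equality in \eqref{GK} is equivalent to $\theta_++\theta_-=0$. By the reverse Cauchy--Schwarz inequality, the function $p=\langle J_+,J_-\rangle$ satisfies $|p|\ge1$, with equality exactly where $J_-=\pm J_+$. Changing the sign of $J_-$ affects neither $\theta_-$ nor \eqref{GK}. Since $M$ is connected, we can and will assume that
$$p\ge1\quad\text{on }M.$$

Given a section $\sigma$ of $\K_S^*$ and a $4$-form $\mu$, we denote by $\iota_\sigma\mu$ the $(0,2)$-form such that $\Omega\wedge\iota_\sigma\mu=\sigma(\Omega)\,\mu$ for all $(2,0)$-forms $\Omega$. Types always refer to $J=J_+$.

The next proposition is the counterpart of computations in \cite{AGG}. The holomorphic Poisson structure was obtained in indefinite signature in \cite{DGMY}. We include a direct proof.

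\begin{prop}\label{sympl}
Let $(g,J_+,J_-)$ be an even pseudo-bi-Hermitian structure with $\theta_++\theta_-=0$. Then
\begin{enumerate}
\item[\rm(i)] $\omega=(F_++F_-)/(1+p)$ is a symplectic form on $M$ with $\omega^{1,1}=F_+$, and it induces the orientation opposite to the complex one;
\item[\rm(ii)] the smooth section $\sigma$ of $\K^*_S$ defined by
\begin{equation}\label{sigma}
\omega^{0,2}+\tfrac12\,\iota_\sigma(\omega\wedge\omega)=0
\end{equation}
is holomorphic, and vanishes exactly where $J_+=J_-$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\theta=\theta_+=-\theta_-$ and $C=[J_+,J_-]$. By \eqref{nabla} and the invariance of the trace form,
$$dp(X)=\tfrac12\langle[J_+,X\wedge\theta],J_-\rangle-\tfrac12\langle[J_-,X\wedge\theta],J_+\rangle=-\langle X\wedge\theta,C\rangle,$$
that is, $dp=\frac12C\theta$. We also have
$$C=(J_+-J_-)(J_++J_-)=-(J_++J_-)(J_+-J_-)$$
and $(J_+\pm J_-)^2=-2(1\pm p){\rm Id}$, whence
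$$(J_+\pm J_-)\,C=\pm2(1\pm p)(J_+\mp J_-).$$
Using \eqref{wedge} twice, we obtain
$$dp\wedge(F_+\pm F_-)=\pm(1\pm p)\,\theta\wedge(F_+\mp F_-)=\pm(1\pm p)\,d(F_+\pm F_-).$$
Therefore $\omega$ is closed on $M$, and $\omega'=(F_+-F_-)/(1-p)$ is closed on the open set $U=\{p>1\}$.

The endomorphism $J_--pJ_+$ anti-commutes with $J_+$. So $\Psi=F_--pF_+$ is of type $(2,0)+(0,2)$, and it vanishes exactly on $M\setminus U$. We have
$$\omega=F_++\frac{\Psi}{1+p},\qquad \omega\wedge\omega=\frac{4v}{1+p},$$
the second equality by \eqref{clifford}. This proves (i). It also shows that $\sigma$ is well defined and that its zero set is $M\setminus U$.

On $U$, the form $\omega'-\omega=2\Psi/(p^2-1)$ is closed and has no $(1,1)$-part, so its $(2,0)$-part $\Omega$ is holomorphic. By \eqref{clifford}, $\Psi^{2,0}\wedge\Psi^{0,2}=(1-p^2)v$, and thus
$$\Omega\wedge\omega^{0,2}=-\frac{2v}{1+p}=-\tfrac12\,\omega\wedge\omega.$$
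Comparison with \eqref{sigma} gives $\sigma(\Omega)=1$. Hence $\db\sigma$ vanishes on $U$, and by continuity on its closure. Outside the closure, $\sigma$ is identically zero.
\end{proof}

In the other direction we use the description of generalized K\"ahler structures by symplectic forms, see \cite{Gu-branes,EFG}. Its proof does not involve positivity.

\begin{prop}\label{converse}
Let $\omega$ be a symplectic form on $S$ such that $F=\omega^{1,1}$ has signature $(1,1)$ everywhere, and put $g=F(\cdot,J\cdot)$. Then $d^cF$ is exact. Suppose in addition that \eqref{sigma} holds for some non-zero $\sigma\in H^0(S,\K^*_S)$, and define $J_-$ by
$$\omega(J_-X,Y)=-\omega(X,JY).$$
Then $(g,J,J_-)$ is a non-trivial generalized pseudo-K\"ahler structure.
\end{prop}

\begin{proof}
The tensor $\omega(\cdot,J\cdot)$ has symmetric part $g$ and skew-symmetric part $b=i(\omega^{2,0}-\omega^{0,2})$. From $d\omega=0$ we get $\db\omega^{2,0}=-\del F$ and $\del\omega^{0,2}=-\db F$, so that
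\begin{equation}\label{db}
d^cF=db.
\end{equation}

By definition $J_-^2=-{\rm Id}$, and the $(-i)$-eigenbundle of $J_-$ is the $\omega$-orthogonal complement of $T^{0,1}S$. On the dense open set $U=\{\sigma\neq0\}$, let $\Omega$ be the holomorphic $2$-form with $\sigma(\Omega)=1$. By \eqref{sigma},
$$(\Omega+\omega)^2=2\,\Omega\wedge\omega^{0,2}+\omega\wedge\omega=0.$$
Also, $\Omega+\omega$ has no zeros, since its imaginary part is that of $\Omega$. Its kernel is therefore a rank $2$ sub-bundle of $TU\otimes\C$, which is involutive because $\Omega+\omega$ is closed. If $X$ lies in this kernel and $Y\in T^{0,1}S$, then
$$\omega(X,Y)=(\Omega+\omega)(X,Y)-\Omega(X,Y)=0.$$
So the kernel is the $(-i)$-eigenbundle of $J_-$. Thus $J_-$ is integrable on $U$, and by continuity on $M$.

Since $\omega(X,J_-Y)=\omega(Y,JX)$, the tensor $\omega(\cdot,J_-\cdot)$ has symmetric part $g$ and skew-symmetric part $-b$. It follows that $J_-$ is $g$-orthogonal and that $F_-$ is the $J_-$-invariant part of $\omega$. Applying \eqref{db} to $J_-$ gives $d^c_-F_-=-db$, so \eqref{GK} holds with $H=db$.

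Finally, $J_-(x)=-J(x)$ would force $g_x=0$. Likewise $J_-(x)=J(x)$ would force $b_x=0$, which by \eqref{sigma} is impossible for $x\in U$.
\end{proof}

\vspace{0.2cm}
We shall need two results from Seiberg--Witten theory. Let $N$ be a closed oriented $4$-manifold with $b^+(N)\ge2$. If $N$ has a symplectic form inducing its orientation, then it has a non-zero Seiberg--Witten invariant \cite{Ta}. If $N$ has a non-zero Seiberg--Witten invariant, then every embedded closed connected oriented surface $\Sigma\subset N$ of genus $\gamma\ge1$ with $\Sigma\cdot\Sigma>0$ satisfies $2\gamma-2\ge\Sigma\cdot\Sigma$, see \cite{KM} and \cite[\S2.4]{GS}.

\begin{lem}\label{SW}
Suppose that $S$ has a symplectic form inducing the orientation opposite to the complex one. Then $b^-(S)\ge1$ and $b^-(S)-b_1(S)$ is odd. If $b^-(S)\ge2$, then $S$ contains no smoothly embedded sphere or torus of negative self-intersection.
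\end{lem}

\begin{proof}
Let $N$ be $M$ with the symplectic orientation, so that $b^+(N)=b^-(S)$. The symplectic class has positive square on $N$, and $1-b_1(N)+b^+(N)$ is even because $N$ is almost complex. A torus of negative self-intersection in $S$ has positive self-intersection in $N$, contradicting the results just quoted. A sphere can be turned into a homologous torus by adding a small handle.
\end{proof}

\section{Proof of Theorem~\ref{even}}

For an even generalized pseudo-K\"ahler structure we have $\theta_++\theta_-=0$, so Proposition~\ref{sympl} applies. In particular, $H=d^c_+F_+$ is exact by \eqref{db}.

\subsection*{(i) implies (iii)} By Proposition~\ref{sympl}, $S$ satisfies the hypothesis of Lemma~\ref{SW} and has a holomorphic section $\sigma$ of $\K^*_S$. This section is non-zero because the structure is non-trivial. We go through the Enriques--Kodaira classification \cite{BHPV}.

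If $\sigma$ has no zeros, then $\K_S$ is trivial and $S$ is a torus, a primary Kodaira surface or a $K3$ surface. A $K3$ surface has $b^-=19$. Being diffeomorphic to a Kummer surface, it contains an embedded sphere of self-intersection $-2$. It is therefore excluded by Lemma~\ref{SW}.

Assume from now on that the divisor $D$ of $\sigma$ is non-zero. If $s$ is a holomorphic section of $\K_S^m$ with $m\ge1$, then $s\sigma^m$ is a holomorphic function with zeros, so $s=0$. Thus $S$ has Kodaira dimension $-\infty$.

If $b_1(S)$ is even, then $S$ is either $\C\PP^2$ or a geometrically ruled surface blown up $k\ge0$ times. The projective plane is excluded since $b^-(\C\PP^2)=0$. If $k\ge1$, then $b^-(S)=1+k\ge2$ and $S$ contains a $(-1)$-curve, which is again excluded. So $k=0$.

If $b_1(S)$ is odd, then $S$ is a possibly non-minimal surface of class VII, so that
$$b_1(S)=h^1(S,\OO_S)=1,\qquad b^+(S)=0,\qquad D^2=c_1^2(S)=-b_2(S).$$
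By Lemma~\ref{SW}, $b_2(S)=b^-(S)$ is positive and even, hence at least $2$. Since $D^2\ne0$, some irreducible component $E$ of $D$ is non-zero in real homology. The intersection form is negative definite, so $E^2<0$.

We claim that the arithmetic genus $p_a(E)=h^1(E,\OO_E)$ is at most $1$. If $D=E$, the adjunction formula gives $p_a(E)=1$. Otherwise $D-E$ is a non-zero effective divisor, and by Serre duality
$$H^2(S,\OO_S(-E))\cong H^0(S,\OO_S(E-D))^*=0.$$
Then $H^1(S,\OO_S)\to H^1(E,\OO_E)$ is onto, and the claim follows.

Replace a neighbourhood in $E$ of each singular point by the corresponding Milnor fibre. This produces an embedded connected surface of genus $p_a(E)\le1$ which is homologous to $E$. It is a sphere or a torus of negative self-intersection, contradicting Lemma~\ref{SW}.

\subsection*{(iii) implies (ii)} Tori and primary Kodaira surfaces have trivial canonical bundle, so we only need to exhibit indefinite K\"ahler forms. These are well known, see \cite{Pe}.

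On a torus, take a constant indefinite $(1,1)$-form. A primary Kodaira surface is a quotient of $\C^2$ by a group of maps of the form
$$(z_1,z_2)\mapsto(z_1+a,\ z_2+\bar az_1+c),$$
see \cite{Kod}. The forms $dz_1$ and $\varphi=dz_2-\bar z_1dz_1$ are invariant, and $d\varphi=dz_1\wedge d\bar z_1$. Hence $i(dz_1\wedge\bar\varphi+\varphi\wedge d\bar z_1)$ is closed and of signature $(1,1)$.

If $\pi\colon S\to B$ is geometrically ruled, choose K\"ahler forms $\kappa$ on $S$ and $\kappa_B$ on $B$. As $\pi$ is a submersion, $\kappa\wedge\pi^*\kappa_B>0$ everywhere. So $\kappa-r\,\pi^*\kappa_B$ has negative square at each point when the constant $r$ is large.

\subsection*{(ii) implies (i)} This is contained in the following more precise statement, which needs no K\"ahler or vanishing hypothesis on $S$.

\begin{prop}\label{deform}
Let $F$ be an indefinite K\"ahler form on a compact complex surface $S$, and let $0\neq\sigma\in H^0(S,\K^*_S)$. For every sufficiently small real $t\ne0$ there is a non-trivial even generalized pseudo-K\"ahler structure $(g_t,J,J_t)$ whose anti-canonical section, in the sense of Proposition~\ref{sympl}, is $t\sigma$. As $t\to0$, $g_t\to F(\cdot,J\cdot)$ and $J_t\to J$ uniformly.
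\end{prop}

\begin{proof}
Fix a positive definite Hermitian metric on $S$. On $(0,2)$-forms the Dolbeault Laplacian is $\square=\db\db^*$. Let $\mathbb H$ be the orthogonal projection onto its kernel. Since $(0,2)$-forms are self-dual, $\db^*\psi=-*\del\psi$, so the harmonic ones are $d$-closed. For any $(0,2)$-form $\psi$, the form
$$\omega(\psi)=F+2\,{\rm Re}\big(\mathbb H\psi+d\,\db^*\psi\big)$$
is therefore real and closed, and its $(0,2)$-part is $(\mathbb H+\square)\psi$. It satisfies \eqref{sigma} for the section $t\sigma$ precisely when
\begin{equation}\label{eq}
(\mathbb H+\square)\psi+\tfrac t2\,\iota_\sigma\big(\omega(\psi)\wedge\omega(\psi)\big)=0.
\end{equation}

Fix $0<\alpha<1$. The left-hand side of \eqref{eq} is a smooth map of $(t,\psi)$ from $\mathbb R\times C^{2,\alpha}$ to $C^{0,\alpha}$ which vanishes at $(0,0)$. Its derivative in $\psi$ at that point is the isomorphism $\mathbb H+\square$. The implicit function theorem gives solutions $\psi_t$ for small $|t|$, with $\psi_t\to0$ in $C^{2,\alpha}$.

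The form $\mathbb H\psi_t$ is smooth. Treating it as a coefficient, we may view \eqref{eq} as a determined second order differential system for $\psi_t$. The principal symbol of its linearization at $\psi_t$ is that of $\square$ up to $O(t)$, so the system is elliptic for small $t$. By elliptic regularity for non-linear systems \cite[Appendix]{Besse}, $\psi_t$ is smooth.

The forms $\omega_t=\omega(\psi_t)$ converge uniformly to $F$. For small $t$ they are thus symplectic, with $(1,1)$-part of signature $(1,1)$. Proposition~\ref{converse} now gives non-trivial generalized pseudo-K\"ahler structures $(g_t,J,J_t)$ with the stated limits. Being close to $J$, the complex structure $J_t$ induces the same orientation and satisfies $p\geq1$.

Finally, $\omega_t(\cdot,(J+J_t)\cdot)=2g_t$ and $(J+J_t)^2=-2(1+p){\rm Id}$. Hence $\omega_t=(F_++F_-)/(1+p)$, and the section given by Proposition~\ref{sympl} is $t\sigma$.
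\end{proof}

This completes the proof of Theorem~\ref{even}.

\begin{rem}
Equation \eqref{sigma} is the form taken on a surface by Gualtieri's quadratic equation \cite{Gu-branes}. The device of completing a prescribed $(0,2)$-part to a closed form by Hodge theory, and the regularity argument, are those of \cite[\S3]{ABD}. There the initial form is positive and the relevant group $H^{0,2}$ vanishes. The term $\mathbb H\psi$ lets us treat tori and Kodaira surfaces as well.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{b1}]
If $b_1=0$ and $\theta_++\theta_-$ is closed, then $\theta_++\theta_-=-2df$ for some function $f$. Replacing $g$ by $e^fg$ adds $df$ to each Lee form, so we may assume $\theta_++\theta_-=0$. The proof that (i) implies (iii) used only this condition and non-triviality. Among the surfaces in (iii), those with $b_1=0$ are geometrically ruled over $\C\PP^1$. Conversely, $\mathbb F_n$ is toric and hence has an effective anti-canonical divisor, so Theorem~\ref{even} applies.
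\end{proof}

\section{Proof of Theorem~\ref{odd}}

We first reduce the problem to a linear one. The Riemannian version of the following lemma is in \cite{AG}.

\begin{lem}\label{split}
Odd generalized pseudo-K\"ahler structures on $S$ correspond to pairs consisting of
\begin{enumerate}
\item[$\bullet$] a splitting $TS=T_1\oplus T_2$ into holomorphic line bundles;
\item[$\bullet$] a real $(1,1)$-form $F$ with $dd^cF=0$, for which $T_1$ and $T_2$ are orthogonal and definite of opposite signs.
\end{enumerate}
Here $F=F_+$, and $J_-$ equals $J$ on $T_1$ and $-J$ on $T_2$.
\end{lem}

\begin{proof}
For an odd structure $J_-\in\mathfrak g'$, so $J_+$ and $J_-$ commute. Then $J_+J_-$ is a symmetric involution, nowhere equal to $\pm{\rm Id}$. Its eigenbundles $T_1=\ker(J_+-J_-)$ and $T_2=\ker(J_++J_-)$ are orthogonal complex line bundles. The metric $g$ is necessarily definite on each, with opposite signs.

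Write $F_\pm=F_1\pm F_2$, where $F_j$ is an area form on $T_j$, and decompose
$$dF_1=F_1\wedge a_2+F_2\wedge m_1,\qquad dF_2=F_2\wedge a_1+F_1\wedge m_2,$$
with $a_j,m_j\in T_j^*$. By the Frobenius theorem, $m_1=0$ if and only if $T_2=\ker F_1$ is involutive, and similarly for $m_2$ and $T_1$. We find
\begin{align*}
d^c_+F_+&=\phantom{-}F_1\wedge J(a_2+m_2)+F_2\wedge J(a_1+m_1),\\
d^c_-F_-&=-F_1\wedge J(a_2-m_2)-F_2\wedge J(a_1-m_1).
\end{align*}
Thus $d^c_+F_+=-d^c_-F_-$ if and only if $T_1$ and $T_2$ are both involutive.

Suppose that this is so. Let $\zeta_1,\zeta_2$ be a local frame of $(1,0)$-forms, with $\zeta_1$ vanishing on $T_2$ and $\zeta_2$ vanishing on $T_1$. The integrability of $J_+$, $J_-$ and $T_2$ shows that $d\zeta_1$ belongs to each of the ideals $(\zeta_1,\zeta_2)$, $(\zeta_1,\bar\zeta_2)$ and $(\zeta_1,\bar\zeta_1)$. So $d\zeta_1$ is divisible by $\zeta_1$, which implies that $T_2$ is a holomorphic sub-bundle. The same holds for $T_1$. Lastly, $dH=0$ reads $dd^cF=0$.

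Conversely, a holomorphic splitting defines two transverse holomorphic foliations. There are then local coordinates $(z_1,z_2)$ in which $T_j$ is spanned by $\del/\del z_j$. The structure $J_-$ is integrable, with holomorphic coordinates $(z_1,\bar z_2)$, and \eqref{GK} follows from the computation above.
\end{proof}

By \cite{Be} and \cite[Thm.~1]{AG}, a compact complex surface with split tangent bundle is a K\"ahler surface, a Hopf surface, or an Inoue surface of type $S_M$. Except for Hopf surfaces, the given splitting comes from a decomposition of the universal cover as a product of two simply connected curves \cite[Thm.~C]{Be}. We consider the three cases in turn.

\subsection*{K\"ahler surfaces} Let $\kappa$ be any K\"ahler form and let $\kappa_j$ be its restriction to $T_j$, extended by zero on the other summand. Put $F=\kappa_1-\kappa_2$. In adapted local coordinates we can write $\kappa=i\del\db u$, and then
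$$F=iu_{1\bar1}\,dz_1\wedge d\bar z_1-iu_{2\bar2}\,dz_2\wedge d\bar z_2.$$
The form $dd^cF$ is a multiple of $u_{1\bar12\bar2}-u_{2\bar21\bar1}=0$, so Lemma~\ref{split} applies. For an arbitrary odd structure, $H=d^cF_+$ is $d$-closed and $d^c$-exact, hence $d$-exact by the $dd^c$-lemma.

\subsection*{Inoue surfaces} A surface of type $S_M$ is a quotient of $\{(w,z)\in\C^2: y={\rm Im}\,w>0\}$. The group is generated by translations which preserve $y$ and by a map $(w,z)\mapsto(\alpha w,\beta z)$ with $\alpha>1$ and $\alpha|\beta|^2=1$, see \cite{In}. The coordinate splitting and the form
$$F=iy^{-2}\,dw\wedge d\bar w-iy\,dz\wedge d\bar z$$
descend to $S$, and $dd^cF=0$ because $y$ is pluriharmonic. This gives an odd structure.

Now consider any odd structure on $S$, and the corresponding product decomposition of the universal cover. The cover is contractible and is not a bidisc, so one of the two factors is $\C$. By Liouville's theorem $w$ is constant along this factor. Hence $F_+$ is definite on the lines $w={\rm const}$. The closed form $\vartheta=dy/y$ descends to $S$, and $d^c\vartheta$ is a non-zero constant multiple of $iy^{-2}dw\wedge d\bar w$. Therefore
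$$\int_M\vartheta\wedge H=\int_Md^c\vartheta\wedge F_+\neq0,$$
and so $[H]\neq0$.

\subsection*{Hopf surfaces} Suppose that a Hopf surface carries a pair as in Lemma~\ref{split}. Passing to a finite cover, we may assume that it is the quotient of $\C^2\setminus\{0\}$ by a single contraction $\gamma$ of $\C^2$ \cite{Kod}. By Hartogs' theorem, the lifted projection onto $T_1$ extends to a holomorphic projection of rank one on $T\C^2$. Thus there are coordinates $(z_1,z_2)$ near the origin adapted to the splitting, and in these $\gamma(z_1,z_2)=(\gamma_1(z_1),\gamma_2(z_2))$. By Koenigs' linearization theorem we can take $\gamma_j(z_j)=\lambda_jz_j$ with $0<|\lambda_j|<1$. The quotient depends only on the germ of $\gamma$ at the origin. So our surface is a diagonal Hopf surface with the coordinate splitting.

Let $E_j$ be the elliptic curve $\{z_j=0\}$. The function
$$f=\frac{\log|z_1|}{\log|\lambda_1|}-\frac{\log|z_2|}{\log|\lambda_2|}$$
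descends to an integrable function on the quotient. As $dd^cF=0$, the current $dd^cf$ vanishes on $F$. The Poincar\'e--Lelong formula then gives
$$\frac1{\log|\lambda_1|}\int_{E_1}F=\frac1{\log|\lambda_2|}\int_{E_2}F.$$
But $E_1$ is tangent to $T_2$ and $E_2$ is tangent to $T_1$, so the two integrals are non-zero and of opposite signs. This contradiction completes the proof of Theorem~\ref{odd}.

\section{Examples}

Every geometrically ruled surface $\pi\colon S=\PP(V)\to B$ has indefinite K\"ahler forms, but the non-trivial structures depend on the bundle $V$. Since $\pi_*\K^*_S\cong{\rm End}_0(V)\otimes TB$, the anti-canonical sections are the trace-free holomorphic maps $V\to V\otimes TB$. The bundles which admit one are known, see \cite{BM}, and Theorem~\ref{even} gives the following list.
\begin{enumerate}
\item[$\bullet$] If $B=\C\PP^1$, non-trivial even structures always exist.
\item[$\bullet$] If $B$ is elliptic, they exist unless $V$ is simple, that is, indecomposable of odd degree.
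\item[$\bullet$] If $B$ has genus at least $2$, such a map has zero determinant and so is nilpotent. Non-trivial even structures exist if and only if $V$ has a line sub-bundle $N$ with a non-zero holomorphic map $V/N\to N\otimes TB$.
\end{enumerate}
In all these examples the form $H$ is non-zero. Indeed, $H=0$ would give $\theta_\pm=0$, so that $J_\pm$ would be parallel and $p$ constant, whereas $\sigma$ vanishes on a non-empty curve.

By Theorem~\ref{odd} and \cite{Be}, odd structures exist on $\PP(V)$ exactly when $V$ is projectively flat. All four combinations occur. The surface $\mathbb F_0$ has non-trivial structures of both kinds, and $\mathbb F_n$ with $n\ge1$ has only even ones. For a stable bundle $V$ there are only odd ones. For $V=\OO_B\oplus N$ with $0<\deg N<\deg\K_B$ there are none.

\section{Beyond the generalized pseudo-K\"ahler case}

By Proposition~\ref{sympl} and \eqref{db}, an even pseudo-bi-Hermitian structure is conformal to a generalized pseudo-K\"ahler one if and only if $\theta_++\theta_-$ is exact. Our obstruction says nothing when this fails, and other surfaces do then appear, see \cite{DGMY,DGMY2}. The simplest example is the Hopf surface $(\C^2\setminus\{0\})/(z\sim2z)$ with the metric
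$$\frac{|dz_1|^2-|dz_2|^2}{|z_1|^2+|z_2|^2},$$
for which a whole hyperboloid of constant complex structures is orthogonal. On a compact Riemannian bi-Hermitian surface $\theta_++\theta_-$ is always closed \cite{AGG}, but the proof uses definiteness. The following therefore remains open.

\begin{question}
Does Corollary~\ref{b1} hold without the assumption that $\theta_++\theta_-$ is closed?
\end{question}

\end{document}
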